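\documentclass[11pt]{article}

\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}

\title{Maximizing Social Influence Without Estimating It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Influence maximization asks for the $k$ nodes of a network that start the largest expected cascade. Borgs, Brautbar, Chayes and Lucier showed that, in the independent cascade model, reverse sampling followed by greedy selection gives a $(1-\frac1e-\eps)$-approximation in time $O((m+n)k\eps^{-2}\log n)$, with probability at least $3/5$.

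We give a short, self-contained proof of this theorem for the same algorithm. The proof estimates neither the influence of any set nor the number of samples drawn. A pigeonhole argument shows that the output always meets many samples, and a single product of independent factors shows that a set of low influence is unlikely to meet many samples while keeping up with the optimal set. For a budget of $R$ steps, the resulting bound on the failure probability is $n^k e^{-\eps^2R/(2m)}$.
\end{abstract}

\section{Introduction}

Products, opinions and infections spread through a population by passing between neighbors. Someone who can start such a process at only $k$ places would like to choose them so that it travels as far as possible. This is the influence maximization problem \cite{DR01,KKT03}. The networks of interest are large, so a useful algorithm must run in time close to linear in their size.

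Borgs, Brautbar, Chayes and Lucier \cite{BBCL} found such an algorithm. It repeatedly picks a random node and samples the set of nodes that would have influenced it. When a fixed budget of work has been spent, it greedily chooses $k$ nodes that meet as many of the sampled sets as possible. The algorithm is simple, but the budget complicates its analysis: the number of samples is random, and it depends on the samples themselves. In this paper we give an analysis in which that number plays no part.

\paragraph{The Model: Independent Cascades}
The network is a directed graph with $n$ nodes and $m$ edges, and each edge transmits independently with a given probability. The \emph{influence} of a seed set is the expected number of nodes it reaches along transmitting edges. We seek $k$ seeds whose influence is close to the maximum, $\OPT$.

\paragraph{Our Result: A Short Analysis}
We reprove the main theorem of \cite{BBCL} (Theorem 3.1 of the revised version), with the same algorithm, approximation factor and worst-case runtime, and with success probability $1-n^{-2k}$.

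The original proof shows that the samples estimate the influence of every seed set. It bounds the expected cost of a sample in terms of $\OPT$, and uses Chernoff bounds to confine the number of samples to a narrow window. It then applies further Chernoff bounds to each seed set at the two ends of the window, interpolates between them, and carries the estimation error through the greedy step.

We replace all of this by two remarks. First, if $R$ steps are spent examining $m$ edges, then some edge is examined at least $R/m$ times. Its head lies in that many samples, so the greedy output meets at least $R/m$ samples in \emph{every} execution. The output also meets at least $1-\frac1e$ times as many samples as the optimal set does.

Second, a fixed set $A$ of low influence is unlikely \emph{ever} to have both properties. Consider a gambler whose capital grows by a small factor when a sample meets $A$, and shrinks by a small factor when a sample meets the optimal set. We choose the factors so that the game does not favor the gambler, and yet the two properties would make the gambler exponentially rich. A union bound over $A$ finishes the proof.

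\subsection{Related Work}

The problem was posed by Domingos and Richardson \cite{DR01}. Kempe, Kleinberg and Tardos \cite{KKT03} gave the formulation used here and approximated it with the greedy algorithm analyzed by Nemhauser, Wolsey and Fisher \cite{NWF78}. Algorithm \ref{alg}, Observation \ref{obs} and the linear-time implementation of the greedy step are from \cite{BBCL}.

Later work has mostly changed the algorithm. Tang, Xiao and Shi \cite{TIM} avoid the dependence caused by the budget by computing the number of samples in a separate phase, and obtain a bound on the expected runtime. The IMM algorithm \cite{IMM} refines this approach. Its analysis uses a lower tail bound for the optimal set and an upper tail bound for each poor set; we merge these two comparisons into one. Chen \cite{Chen18} pointed out that the analysis of IMM applies bounds for a fixed number of samples to a random number of them, and gave two repairs.

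The shortest earlier treatment of the budgeted algorithm that we know is by Seddighin \cite[Section 4]{Sed26}. It bounds the expected cost of a sample, uses Markov's inequality to bound the number of samples from below, and uses Bernstein's inequality to estimate the value of every seed set. Its stated success probability is $1/3$. It also applies a fixed-size tail bound at the random sample size, a step that needs further argument for the reason given in \cite{Chen18}. Seddighin \cite{Sed26} and Zhang \cite{Zha26} go on to remove the factor $k$ from the runtime, using different algorithms. We do not reprove those results, nor the sublinear-time results of \cite{BBCL}.

Both of our remarks have precedents. Sampling until enough successes have been seen is the stopping rule of Dagum, Karp, Luby and Ross \cite{DKLR00}. Rules of this kind, based on the maximum degree or on the coverage of the greedy solution, were used for influence maximization in \cite{LISA,BCT}, and \cite{BBCL} uses a maximum-degree test in its sublinear algorithm. Bounding work by the number of visits to each node is familiar from reachability sketches \cite{SKIM}, and our Claim \ref{claim} is a deterministic counterpart of Claim 3.3 of \cite{BBCL}. The gambling method is due to Ville \cite{Ville39}; see \cite{WR24} for a modern account. Our contribution is to notice that the work budget already enforces a degree threshold, and to give a single bet that turns this threshold into the approximation guarantee.

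\section{Model and Preliminaries}\label{sec:prelim}

\paragraph{The Independent Cascade Model}
Let $\calg$ be a directed graph on a set $V$ of $n\ge2$ nodes, with $m$ edges and a probability $p_e$ on each edge $e$. A random subgraph $g\sim\calg$ keeps each edge $e$ independently with probability $p_e$. For $S\subseteq V$, let $I_g(S)$ be the number of nodes reachable from $S$ in $g$, including those of $S$. The influence of $S$ is $\sigma(S)=\E_{g\sim\calg}[I_g(S)]$.

\paragraph{The Influence Maximization Problem}
Given $1\le k\le n$, let $\OPT$ be the maximum of $\sigma(S)$ over sets of $k$ nodes, and fix a set $S^*$ attaining it. Throughout, $\alpha=1-\frac1e$; note that $\frac12<\alpha<\frac23$.

\paragraph{Notation}
Let $d(v)$ be the in-degree of $v$ in $\calg$, so that $\sum_v d(v)=m$. As in \cite{BBCL}, we pad $\calg$ with edges of probability $0$ so that $m\ge n$. We do so by giving a loop to each node of in-degree $0$, so that $d(v)\ge1$ for all $v$. This adds at most $n$ edges and changes no influence.\footnote{The padding is needed only for the runtime, where it ensures that no search costs zero steps. The proof of the approximation guarantee applies to any graph with $m\ge1$.}

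\paragraph{A Sampling Primitive}
A \emph{sample} is the set $Z$ of nodes that can reach $u$ in $g$, where $u\in V$ is uniform and $g\sim\calg$ is independent of $u$. It is generated by a depth-first search backwards from $u$. At each discovered node, the search examines every incoming edge $e$ once and follows it with probability $p_e$. One examination is one \emph{step}, so the search takes exactly $\sum_{v\in Z}d(v)\le m$ steps. The graph is given by adjacency lists, and choosing a uniform node or tossing a biased coin takes constant time.

\section{Analysis of the Approximation Algorithm}

Algorithm \ref{alg} is the algorithm of \cite{BBCL}. It stores its samples, with multiplicity, as the edges of a hypergraph $\calh$ on $V$.

\begin{algorithm}
\caption{Maximize Influence \cite{BBCL}}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Graph $\calg$, number of seeds $k$, budget $R$.
\REPEAT
  \STATE Generate an independent sample and add it to $\calh$.
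\UNTIL{the searches have taken at least $R$ steps in total}
\FOR{$i=1,\dots,k$}
  \STATE Let $v_i$ be a node of maximum degree in $\calh$.
  \STATE Delete $v_i$, and every hyperedge containing it, from $\calh$.
\ENDFOR
\RETURN $S=\{v_1,\dots,v_k\}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm}
Let $\eps\in(0,\frac12)$ and $R\ge m$. Algorithm \ref{alg} runs in time $\Theta(R)$, and its output $S$ satisfies
\[
\Pr\left[\sigma(S)<\left(1-\tfrac1e-\eps\right)\OPT\right]\le n^k e^{-\eps^2R/(2m)}.
\]
In particular, with $R=6mk\eps^{-2}\ln n$ it runs in time $\Theta(mk\eps^{-2}\log n)$ and returns a $(1-\frac1e-\eps)$-approximation with probability at least $1-n^{-2k}\ge\frac34$.
\end{theorem}

Let $Z_1,Z_2,\dots$ be an infinite sequence of independent samples, of which the algorithm reads the first $M$. For $A\subseteq V$, let $D_t(A)$ be the number of indices $i\le t$ for which $Z_i$ meets $A$. We begin with the link between samples and influence.

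\begin{observation}\label{obs}
A sample meets a fixed set $A$ with probability $\sigma(A)/n$.
\end{observation}
\begin{proof}
Given $g$, the sample meets $A$ exactly when $u$ is reachable from $A$. This holds for $I_g(A)$ of the $n$ choices of $u$. Now average over $g$.
\end{proof}

Next we record two properties that the output has in every execution. The second is the classical guarantee for greedy coverage \cite{NWF78}.

\begin{claim}\label{claim}
The output $S$ satisfies $D_M(S)\ge R/m$ and $D_M(S)\ge\alpha D_M(S^*)$.
\end{claim}
\begin{proof}
The node $v_1$ lies in at least as many samples as any other node. Counting steps node by node,
\[
R\le\sum_{i=1}^M\sum_{v\in Z_i}d(v)=\sum_{v\in V}d(v)\,D_M(\{v\})\le m\,D_M(\{v_1\})\le m\,D_M(S).
\]
For the second inequality, let $\Delta_i=D_M(S^*)-D_M(\{v_1,\dots,v_i\})$. After $i<k$ choices, at least $\Delta_i$ of the remaining hyperedges meet $S^*$, so some remaining node has degree at least $\Delta_i/k$. Hence $\Delta_{i+1}\le(1-\frac1k)\Delta_i$, and $\Delta_k\le(1-\frac1k)^k\Delta_0\le D_M(S^*)/e$.
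\end{proof}

It remains to show that a set of low influence is unlikely to have both properties. We use Ville's inequality, whose short proof is given in the appendix (Lemma \ref{lem:ville}): the partial products of positive i.i.d.\ random variables of mean at most $1$ ever reach a level $L$ with probability at most $1/L$.

\begin{lemma}\label{lem:bet}
Fix $r>0$ and a set $A$ with $\sigma(A)<(\alpha-\eps)\OPT$. The probability that there exists $t$ with
\begin{equation}\label{eq:event}
D_t(A)\ge r\qquad\text{and}\qquad D_t(A)\ge\alpha D_t(S^*)
\end{equation}
is at most $e^{-\eps^2r/2}$.
\end{lemma}
\begin{proof}
Put $\beta=\alpha-\eps\in(0,1)$. Let $a_i$ and $b_i$ be the indicators that $Z_i$ meets $A$ and $S^*$, respectively, and define
\[
F_i=(1+\eps a_i)(1-\eps\beta b_i).
\]
The $F_i$ are positive and i.i.d. Since $F_i\le1+\eps(a_i-\beta b_i)$, Observation \ref{obs} gives
\[
\E[F_i]\le1+\frac{\eps}{n}\bigl(\sigma(A)-\beta\,\OPT\bigr)\le1.
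\]
Bernoulli's inequality and $1/\alpha>3/2$ give $(1-\eps\beta)^{1/\alpha}\ge1-\eps\beta/\alpha\ge1-\eps+\frac32\eps^2$. Therefore
\[
(1+\eps)(1-\eps\beta)^{1/\alpha}\ge1+\tfrac12\eps^2+\tfrac32\eps^3\ge e^{\eps^2/2},
\]
where the last step uses $e^x\le1+x+x^2$ for $x\in[0,1]$. So at any time $t$ satisfying \eqref{eq:event},
\[
F_1\cdots F_t=(1+\eps)^{D_t(A)}(1-\eps\beta)^{D_t(S^*)}
\ge\left[(1+\eps)(1-\eps\beta)^{1/\alpha}\right]^{D_t(A)}\ge e^{\eps^2r/2}.
\]
By Ville's inequality, such a time exists with probability at most $e^{-\eps^2r/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
If the algorithm returns the set $A$, then by Claim \ref{claim}, \eqref{eq:event} holds with $t=M$ and $r=R/m$. By Lemma \ref{lem:bet}, each fixed set $A$ with $\sigma(A)<(\alpha-\eps)\OPT$ is therefore returned with probability at most $e^{-\eps^2R/(2m)}$. There are at most $n^k$ sets of $k$ nodes, which proves the probability bound.

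For the runtime, the searches take between $R$ and $R+m\le2R$ steps in total. Since $d(v)\ge1$ for all $v$, we have $M\le\sum_{i\le M}|Z_i|\le2R$, and so $\calh$ is built in time $\Theta(R)$. For the greedy phase, store with each node the list of hyperedges containing it. Keep the nodes in doubly linked buckets indexed by their current degree, $0,\dots,M$, with a pointer to the highest nonempty bucket. Degrees never increase, so the pointer moves at most $M$ times. Each node's list is read at most once, and each hyperedge $Z_i$ is deleted at most once, at the cost of $|Z_i|$ bucket updates. The total time is $O(n+M+\sum_{i\le M}|Z_i|)=O(R)$, since $n\le m\le R$.
\end{proof}

\subsection{Raising the Success Probability}

No repetition is needed to make failure less likely. For any $\ell>0$, Theorem \ref{thm} with $R=2m(k+\ell)\eps^{-2}\ln n$ gives failure probability at most $n^{-\ell}$. Thus one run of Algorithm \ref{alg} achieves, in the worst case, the time bound $O((k+\ell)(m+n)\eps^{-2}\log n)$ that the algorithm of \cite{TIM} achieves in expectation.

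\subsection{Other Stopping Rules}

Lemma \ref{lem:bet} covers all times $t$ at once, and the budget was used only to show that the output meets many samples. So fix $\eps$ and $\ell$, and let $r=2(k+\ell)\eps^{-2}\ln n$. With probability at least $1-n^{-\ell}$, the following holds for every $t$ simultaneously: if the greedy solution for $Z_1,\dots,Z_t$ meets at least $r$ of these samples, then it is a $(1-\frac1e-\eps)$-approximation. Sampling may therefore be stopped as soon as some node lies in $r$ samples, or at any later time, however that time is chosen.

\appendix

\section{Ville's Inequality}

We prove the special case of Ville's inequality \cite{Ville39} used in Lemma \ref{lem:bet}.

\begin{lemma}\label{lem:ville}
Let $F_1,F_2,\dots$ be positive i.i.d.\ random variables with $\E[F_1]\le1$. For every $L>0$,
\[
\Pr[F_1\cdots F_t\ge L\text{ for some }t\ge0]\le1/L.
\]
\end{lemma}
\begin{proof}
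Let $q_T(L)$ be the probability that this happens for some $t\le T$. We show by induction on $T$ that $q_T(L)\le1/L$ for all $L>0$. This is trivial for $L\le1$. For $L>1$ we have $q_0(L)=0$, and conditioning on $F_1$ gives $q_T(L)=\E[q_{T-1}(L/F_1)]\le\E[F_1]/L\le1/L$. Now let $T\to\infty$.
\end{proof}

\end{document}
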